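\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator\des{des}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\sig{sig}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ev{ev}
\newcommand{\QQ}{\overline{\mathcal{Q}}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

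\title{Descent sets of quasi-Stirling permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A permutation of a multiset is quasi-Stirling if it has no subsequence $xyxy$ with $x\neq y$. When all letters have the same multiplicity, Elizalde~\cite{Eli} found an implicit equation for the generating function of these permutations by the number of descents. Later work extended his enumeration to arbitrary multisets and to the lengths of the decreasing runs.

We determine the distribution of the whole descent set, for every multiset. Elizalde's equation remains true when ascents and descents have noncommuting weights, provided that its exponential is replaced by a Wiener--Hopf factor. We use this to decide exactly when two multisets give the same distribution. We also prove that, for every regular language, the quasi-Stirling permutations whose descent word lies in the language have a differentially algebraic exponential generating function.

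When the positions of the plateaus are recorded too, we characterize the generating function by a boundary value problem. We solve it for peaks, valleys and the seven other statistics of the same kind, and we show that differential algebraicity fails in general.
\end{abstract}

\section{Introduction}

\subsection{Quasi-Stirling permutations}

The Stirling permutations of Gessel and Stanley~\cite{GS} encode increasing plane trees. Archer, Gregory, Pennington and Slayden~\cite{AGPS} dropped the increasing condition and obtained the following larger family. Let $\bk=(k_1,\dots,k_n)$ be a composition of $K\ge1$. A permutation $\pi=\pi_1\dots\pi_K$ of the multiset $\{1^{k_1},\dots,n^{k_n}\}$ is {\em quasi-Stirling} if it has no subsequence $xyxy$ with $x\ne y$. Let $\QQ_\bk$ be the set of these permutations. We write $\QQ^k_n$ when all the parts of $\bk$ equal $k$, and $\QQ_n=\QQ^2_n$.

Let $[m]=\{1,\dots,m\}$. The {\em descent set} of $\pi$ is $\Des(\pi)=\{i\in[K-1]:\pi_i>\pi_{i+1}\}$, and the {\em major index} $\maj(\pi)$ is the sum of its elements. As is customary in this subject, we put $\des(\pi)=|\Des(\pi)|+1$. Our starting point is the main theorem of Elizalde~\cite{Eli}.

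\begin{theorem}[{\cite[Thm.\ 2.3]{Eli}}]\label{thm:Eli}
The series $\oQ=1+\sum_{n\ge1}\sum_{\pi\in\QQ_n}t^{\des(\pi)}z^n/n!$ satisfies
$$\oQ=\frac{1-t}{1-te^{(1-t)z\oQ}}.$$
\end{theorem}

Elizalde also found the joint distribution of the numbers of ascents, descents and plateaus on $\QQ^k_n$ \cite[Thm.\ 4.4]{Eli}. Yan and Zhu~\cite{YZ} counted $\QQ_\bk$ by descents for arbitrary $\bk$. Yan, Yang, Huang and Zhu~\cite{YYHZ} did the same for all three statistics, and showed that the answer depends only on $K$ and $n$; see also Fu and Li~\cite{FL}. Most recently, Fang~\cite{Fang} proved the same invariance for the numbers of decreasing runs of each length, and computed their distribution.

These results do not record where the descents occur. Both \cite{YYHZ} and \cite{Fang} proceed by reduction to the multiset $\{1^{K-n+1},2,\dots,n\}$, all of whose permutations are quasi-Stirling. We will see that no such reduction preserves the descent set once three letters are repeated.

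\subsection{Descent words and signatures}

Let $\la,\ld,\lp$ be noncommuting variables. The {\em signature} of a nonempty sequence $x_1\dots x_m$ of real numbers is the word $\sig(x_1\dots x_m)=s_1\cdots s_{m-1}$, where $s_i$ is $\la$, $\ld$ or $\lp$ according to whether $x_i<x_{i+1}$, $x_i>x_{i+1}$ or $x_i=x_{i+1}$. For example, $\sig(211233)=\ld\lp\la\la\lp$. Setting $\lp=\la$ gives the {\em descent word}, which is the characteristic vector of the descent set.

\subsection{Structure of the paper}

Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, which is a single equation giving the distribution of descent words on every $\QQ_\bk$. Its commutative specializations include Theorem~\ref{thm:Eli} and \cite[Thm.\ 4.4]{Eli}. Another specialization gives the major index, whose study was proposed in \cite[Sec.\ 5]{Eli}.

In Section~\ref{sec:mult} we determine which compositions have the same distribution of descent sets. In Section~\ref{sec:DA} we prove that every weighting of descent words by a finite automaton has a differentially algebraic exponential generating function (EGF). Section~\ref{sec:plat} treats full signatures. There we obtain a differential equation (Theorem~\ref{thm:ode}) and an explicit nine-parameter refinement of Theorem~\ref{thm:Eli} (Theorem~\ref{thm:nine}). We then show that the result of Section~\ref{sec:DA} is false for signatures (Theorem~\ref{thm:notDA}).

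\section{A generating function for the descent set}\label{sec:main}

\subsection{A substitute for the exponential}

The variables $u,\mu,z_1,z_2,\dots$ commute with everything, and $[F,G]=FG-GF$. Consider power series in $z_1,z_2,\dots$ whose coefficients are Laurent series in $\mu^{-1}$ over some $\bQ$-algebra. Write $E_j$ for the part of such a series $E$ of total degree $j$ in the $z_k$. If $E_0=1$, there is a unique factorization $E=XY$ with $X_0=Y_0=1$ such that $X-1$ contains only negative powers of $\mu$ and $Y$ contains only nonnegative ones. Indeed, $X_j$ and $Y_j$ are found by splitting
\begin{equation}\label{eq:split}
X_j+Y_j=E_j-\sum_{0<i<j}X_iY_{j-i}
\end{equation}
according to the powers of $\mu$. This is the formal {\em Wiener--Hopf factorization} of $E$.

Let $c,h$ be noncommuting variables, let $(\mu-h)^{-1}=\sum_{j\ge0}h^j\mu^{-j-1}$, and factor
\begin{equation}\label{eq:WH}
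E=\exp\left(f(\mu)\,c\,(\mu-h)^{-1}\right)=XY,\qquad\text{where } f(\mu)=\sum_{k\ge1}z_k\,\mu(\mu+u)^{k-1}.
\end{equation}
Every monomial of $E-1$ begins with $c$. By Equation~\eqref{eq:split}, the same holds for $X-1$ and $Y-1$. We may therefore define $V(c,h)\in\bQ[u]\langle c,h\rangle[[z_1,z_2,\dots]]$ by
\begin{equation}\label{eq:V}
Y\big|_{\mu=0}=1+c\,V(c,h).
\end{equation}
This series has no constant term. For example, if $u=0$, $z_2=z$, and the other $z_k$ vanish, then
\begin{equation}\label{eq:Vex}
V(c,h)=h\,z+\left(hch+ch^2-h^2c\right)\frac{z^2}{2}+\cdots.
\end{equation}
If $c$ and $h$ are allowed to commute, then $Y=\exp\left(c\,\frac{f(\mu)-f(h)}{\mu-h}\right)$, and so
\begin{equation}\label{eq:comm}
1+c\,V(c,h)=\exp\Big(c\sum_{k\ge1}z_k(h+u)^{k-1}\Big).
\end{equation}

\subsection{The main theorem}

We give plateaus the weight $\lp=\la+u$. Descent words correspond to $u=0$. The parameter $u$ is there so that the commutative specialization counts plateaus as well.

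\begin{theorem}\label{thm:main}
Let $W\in\bQ[u]\langle\la,\ld\rangle[[z_1,z_2,\dots]]$ be the unique solution of
\begin{equation}\label{eq:main}
W=V(\ld-\la,\ \la+\la W\ld)\,(1+\la W).
\end{equation}
Then, for every composition $\bk=(k_1,\dots,k_n)$,
\begin{equation}\label{eq:coeff}
\sum_{\pi\in\QQ_\bk}\sig(\pi)\Big|_{\lp=\la+u}=\frac{\partial^nW}{\partial z_{k_1}\cdots\partial z_{k_n}}\bigg|_{z_1=z_2=\dots=0}.
\end{equation}
In particular, when $z_k=z$ and the other $z_j$ vanish, $W$ is the EGF of the sets $\QQ^k_n$, $n\ge1$.
\end{theorem}

The solution exists and is unique because $V$ has no constant term, so that Equation~\eqref{eq:main} gives each homogeneous part of $W$ in terms of the previous ones. For instance, Equation~\eqref{eq:Vex} gives
$$W=\la\,z+(\la\la\la+\la\la\ld+\la\ld\la+\ld\la\la)\frac{z^2}{2}+\cdots,$$
which lists the descent words of $11$, $1122$, $1221$, $2211$ and $2112$.

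Let us compare the theorem with the known results before giving the proof. If $\la$ and $\ld$ commute, we multiply Equation~\eqref{eq:main} by $\ld-\la$ and use Equation~\eqref{eq:comm} to get
$$\frac{1+\ld W}{1+\la W}=\exp\Big((\ld-\la)\sum_{k\ge1}z_k(\lp+\la\ld W)^{k-1}\Big).$$
This determines the distribution of ascents, descents and plateaus on every $\QQ_\bk$, which was found in~\cite{YYHZ}. With a single $z_k$, it is \cite[Thm.\ 4.4]{Eli} for the series $1+\la\ld W$. Taking moreover $k=2$, $\la=\lp=1$ and $\ld=t$, we recover Theorem~\ref{thm:Eli} with $\oQ=1+tW$.

To keep the major index, one specializes to $q$-commuting variables instead.

\begin{corollary}
Let $xt=qtx$, where $q$ is central. For $\la=x$, $\ld=xt$ and $u=0$, the right-hand side of Equation~\eqref{eq:coeff} equals
$\sum_{\pi\in\QQ_\bk}q^{\maj(\pi)}t^{\des(\pi)-1}x^{K-1}$.
\end{corollary}

\begin{proof}
The factor $t$ of a descent in position $i$ has $i$ copies of $x$ to its left.
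\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We attach an extra letter to the ends of a permutation and raise its value one step at a time. Keeping track of an end letter is a classical way of counting ordinary permutations by descent set~\cite{dB}. Here it plays the role of the cyclic shift of labels in \cite[Lem.\ 2.4]{Eli}.

Fix $\bk$, and adjoin to $\bQ\langle\la,\ld,\lp\rangle$ central elements $\eps_1,\dots,\eps_n$ with $\eps_i^2=0$. In the following sums, $\pi$ ranges over the quasi-Stirling permutations of $\{i^{k_i}:i\in I\}$ for all nonempty $I\subseteq[n]$, and $\eps^\pi=\prod_{i\in I}\eps_i$. For $0\le i\le n$, let $\theta_i=i+\frac12$, and define
$$W^\eps=\sum_\pi\eps^\pi\sig(\pi),\qquad g_i=1+\sum_\pi\eps^\pi\sig(\theta_i\pi),\qquad h_i=\la+\sum_\pi\eps^\pi\sig(\theta_i\pi\theta_i).$$
Since $\theta_0$ is smaller and $\theta_n$ is larger than every letter,
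\begin{equation}\label{eq:boundary}
g_0=1+\la W^\eps,\quad g_n=1+\ld W^\eps,\quad h_0=\la+\la W^\eps\ld,\quad h_n=\la+\ld W^\eps\la.
\end{equation}
From now on, $c=\ld-\la$.

\begin{lemma}\label{lem:step}
Let $i\in[n]$ and $P=(h_{i-1}+\lp-\la)^{k_i-1}$. Then
$$g_i-g_{i-1}=\eps_i\,cPg_{i-1}\qquad\text{and}\qquad h_i-h_{i-1}=\eps_i\,(cPh_{i-1}-h_{i-1}Pc).$$
\end{lemma}

\begin{proof}
Let $k=k_i$. A permutation that contains $i$ factors as $\pi=\sigma_0\,i\,\sigma_1\,i\cdots i\,\sigma_k$. It is quasi-Stirling if and only if the possibly empty words $\sigma_0\sigma_k,\sigma_1,\dots,\sigma_{k-1}$ are quasi-Stirling and no two of them share a letter. Replacing $\theta_{i-1}$ by $\theta_i$ affects only those permutations that begin or end with $i$. For these, $\sigma_0$ or $\sigma_k$ is empty, so the $\sigma_j$ can be chosen independently, subject only to having disjoint sets of letters. The relations $\eps_j^2=0$ enforce this condition.

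Multiplication by $\eps_i$ removes from $g_{i-1}$ and $h_{i-1}$ the permutations that contain $i$. In the remaining terms, $\theta_{i-1}$ may be replaced by $i$. Thus each factor $i\sigma_ji$ contributes $h_{i-1}-\la+\lp$, where $\lp$ accounts for an empty $\sigma_j$, and the whole factor $i\sigma_1i\cdots i\sigma_{k-1}i$ contributes $\eps_iP$.

If $\sigma_0$ is empty, the first letter of the signature changes from $\la$ to $\ld$. This proves the first formula. For the second, the permutations in which only $\sigma_0$ is empty contribute $\eps_icP(h_{i-1}-\la)$. Those in which only $\sigma_k$ is empty contribute $-\eps_i(h_{i-1}-\la)Pc$. Those in which both are empty contribute $\eps_i(\ld P\la-\la P\ld)=\eps_i(cP\la-\la Pc)$. The sum of the three is as stated.
\end{proof}

For $\lp=\la$ and $k_i=2$, the second formula is an infinitesimal step of the equation $h'=[c,h^2]$. This equation belongs to the integrable hierarchy of Manakov's top~\cite{Man}, and it was studied in free algebras by Mikhailov and Sokolov~\cite{MS}. The next proof adapts the factorization method for solving such equations~\cite{RS}.

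Let $\eta$ be the substitution $z_k\mapsto\sum_{i:\,k_i=k}\eps_i$, and let $V^\eps$ be the image of $V$ under $\eta$.

\begin{lemma}\label{lem:factor}
If $\lp=\la+u$, then $g_n=\left(1+c\,V^\eps(c,h_0)\right)g_0$.
\end{lemma}

\begin{proof}
Let $f_i(\mu)=\mu(\mu+u)^{k_i-1}$, so that $\eta(f)=\sum_i\eps_if_i$, and let $R_i=c(\mu-h_i)^{-1}$. Fix $i\in[n]$ and write $h=h_{i-1}$. Then $f_i(\mu)R_{i-1}=A_i+B_i$, where
$$A_i=c\,\frac{f_i(\mu)-f_i(h)}{\mu-h}\qquad\text{and}\qquad B_i=c\,f_i(h)(\mu-h)^{-1}.$$
Here $A_i$ is a polynomial in $\mu$, and $B_i$ contains only negative powers of $\mu$. Since $u$ is central, Lemma~\ref{lem:step} gives $h_i-h=\eps_i[c,f_i(h)]$. Therefore
$$R_i-R_{i-1}=\eps_i\,c(\mu-h)^{-1}[c,f_i(h)](\mu-h)^{-1}=\eps_i[R_{i-1},B_i]=\eps_i[A_i,R_{i-1}],$$
where the last step uses that $A_i+B_i$ commutes with $R_{i-1}$. It follows that $R_i(1+\eps_iA_i)=(1+\eps_iA_i)R_{i-1}$.

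Define $X^{(i)}=(1+\eps_1B_1)\cdots(1+\eps_iB_i)$ and $Y^{(i)}=(1+\eps_iA_i)\cdots(1+\eps_1A_1)$. By the above, $Y^{(i)}R_0=R_iY^{(i)}$ for all $i$, and so
$$X^{(i-1)}Y^{(i-1)}\left(1+\eps_if_i(\mu)R_0\right)=X^{(i-1)}(1+\eps_iB_i+\eps_iA_i)Y^{(i-1)}=X^{(i)}Y^{(i)}.$$
By induction,
$$X^{(n)}Y^{(n)}=\prod_{i=1}^n\left(1+\eps_if_i(\mu)R_0\right)=\exp\left(\eta(f)R_0\right).$$
A second Wiener--Hopf factorization of this element is obtained from Equation~\eqref{eq:WH} by applying $\eta$ and substituting $h_0$ for $h$. The two agree, by Equation~\eqref{eq:split} for the grading by degree in the $\eps_i$. Hence $Y^{(n)}|_{\mu=0}=1+cV^\eps(c,h_0)$.

Finally, $A_i|_{\mu=0}=c(h_{i-1}+u)^{k_i-1}$, so the first formula of Lemma~\ref{lem:step} reads $g_i=(1+\eps_iA_i|_{\mu=0})g_{i-1}$. Thus $g_n=Y^{(n)}|_{\mu=0}\,g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\lp=\la+u$. By Lemma~\ref{lem:factor} and Equation~\eqref{eq:boundary},
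$$c\,W^\eps=g_n-g_0=c\,V^\eps(c,\la+\la W^\eps\ld)\,(1+\la W^\eps).$$
The algebra $\bQ[u]\langle\la,\ld\rangle$ has no zero divisors, so we may cancel $c$ from the coefficient of each monomial in the $\eps_i$. Thus $W^\eps$ solves the image of Equation~\eqref{eq:main} under $\eta$. That equation has a unique solution, by induction on the degree in the $\eps_i$, and so $W^\eps=\eta(W)$. Taking the coefficient of $\eps_1\cdots\eps_n$ on both sides gives Equation~\eqref{eq:coeff}.
\end{proof}

\section{Dependence on the multiplicities}\label{sec:mult}

The distributions computed in \cite{YZ,YYHZ,Fang} depend only on $K$ and $n$. The distribution of descent sets does not depend on the order of the multiplicities either, but apart from one family of exceptions it determines them.

\begin{theorem}\label{thm:mult}
For two compositions $\bk$ and $\bl$ of $K$, the following are equivalent.
\begin{enumerate}[(i)]
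\item The descent set has the same distribution on $\QQ_\bk$ and $\QQ_\bl$.
\item The pair $(\des,\maj)$ has the same distribution on $\QQ_\bk$ and $\QQ_\bl$.
\item Either $\bl$ is a rearrangement of $\bk$, or they have the same number of parts and each has at most two parts larger than $1$.
\end{enumerate}
\end{theorem}

For example, the descent set $\{3\}$ occurs five times in $\QQ_{(2,2,2)}$ and three times in $\QQ_{(4,1,1)}$.

\begin{proof}
Clearly (i) implies (ii).

Assume (iii). The right-hand side of Equation~\eqref{eq:coeff} is symmetric in $k_1,\dots,k_n$, which proves (i) for rearrangements. In the remaining case we may therefore take $\bk=(k_1,k_2,1,\dots,1)$ and $\bl=(l_1,l_2,1,\dots,1)$, with $k_1+k_2=l_1+l_2=m$. The set $\QQ_{(k_1,k_2)}$ consists of the $m$ rotations of $1^{k_1}2^{k_2}$, whose descent sets are $\emptyset,\{1\},\dots,\{m-1\}$. The same descent sets occur for $(l_1,l_2)$. Appending a part $1$ amounts to inserting a new largest letter in an arbitrary position. The new descent set depends only on this position and on the old descent set, so (i) follows.

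Assume (ii). The distribution of $(\des,\maj)$ determines
$$D_\bk(q)=\sum_{j=0}^K\left|\{\pi\in\QQ_\bk:\Des(\pi)\subseteq\{j\}\}\right|q^j.$$
This polynomial counts pairs $(\sigma,\tau)$ of weakly increasing words with $\sigma\tau\in\QQ_\bk$ by the length of $\sigma$. Such a concatenation is quasi-Stirling exactly when at most one letter occurs in both $\sigma$ and $\tau$. Hence
$$D_\bk(q)=\prod_{i=1}^n(1+q^{k_i})\cdot\Big(1+\sum_{i=1}^n\frac{q+\dots+q^{k_i-1}}{1+q^{k_i}}\Big).$$
Let $k_1,\dots,k_r$ be the parts larger than $1$, and write $k_I=\sum_{i\in I}k_i$. Expanding the product gives $(1-q)D_\bk(q)=(1+q)^{n-r}\,\Gamma_\bk(q)$, where
$$\Gamma_\bk(q)=\sum_{I\subseteq[r]}q^{k_I}\big(1-|I|+(r-1-|I|)q\big).$$
The term of $I=\emptyset$ is $1+(r-1)q$, and that of $I=\{i\}$ is $(r-2)q^{k_i+1}$. In particular, $\Gamma_\bk(q)\equiv1+(r-1)q$ modulo $q^3$.

The coefficient of $q$ in $(1-q)D_\bk(q)$ is thus $n-1$, so $\bl$ also has $n$ parts. If $n=K$, we are done. Otherwise $r\ge1$, and the coefficient of $q^2$ is $\binom{n-1}{2}-\binom{r-1}{2}$. So either both compositions have $r\le2$, and (iii) holds, or they have the same $r\ge3$, and $\Gamma_\bk=\Gamma_\bl$.

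In the latter case, suppose that some $j\ge2$ occurs a different number of times in $\bk$ and in $\bl$, and take the least such $j$. A set $I$ with $|I|\ge2$ and $k_I\le j+1$ involves only parts smaller than $j$. These sets therefore contribute equally to the coefficients of $q^{j+1}$ in $\Gamma_\bk$ and $\Gamma_\bl$. The singletons contribute $r-2$ times the number of parts equal to $j$, which gives a contradiction.
\end{proof}

\section{Descent words in a regular language}\label{sec:DA}

Let $\bK$ be a field of characteristic zero. A series $F\in\bK[[z]]$ is {\em differentially algebraic} (D-algebraic) if $\Phi(F,F',\dots,F^{(N)})=0$ for some nonzero polynomial $\Phi$ over $\bK$. Equivalently, $F$ lies in a field that is closed under differentiation and has finite transcendence degree over $\bK$.

Ordinary permutations whose descent word lies in a regular language were counted by Basset~\cite{Bas} using linear differential equations. The equations for quasi-Stirling permutations are nonlinear, but we still have the following.

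\begin{theorem}\label{thm:DA}
In the series $W$ of Theorem~\ref{thm:main}, substitute $r\times r$ matrices over $\bK$ for $\la$ and $\ld$, an element of $\bK$ for $u$, and $\gamma_kz$ for $z_k$, where the $\gamma_k\in\bK$ vanish for large $k$. Then every linear combination of the entries of $W$ is D-algebraic.

In particular, for every $k$ and every regular language $\mathcal L\subseteq\{\la,\ld\}^*$, the permutations in $\QQ^k_n$ whose descent word lies in $\mathcal L$ have a D-algebraic EGF.
\end{theorem}

Equation~\eqref{eq:main} feeds $W$ back into the second argument of $V$, so we must control the derivatives of $V$ with respect to that argument. Specialize $u$ and the $z_k$ as in the theorem. Let $C$ and $H$ be $r\times r$ matrices whose entries form a set $\bx$ of $2r^2$ independent variables. The entries of $V(C,H)$ then lie in $\bK[\bx][[z]]$. The proof of the next lemma is a formal version of the usual argument by which a Riemann--Hilbert factorization yields linear differential equations.

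\begin{lemma}\label{lem:DA}
The entries of $V(C,H)$, together with their partial derivatives of all orders in $\bx$ and $z$, lie in a field of finite transcendence degree over $\bK$.
\end{lemma}

\begin{proof}
Write $f(\mu)=z\varphi(\mu)$ with $\varphi\in\bK[\mu]$. We may assume that $\varphi\ne0$. Let $L=\varphi(\mu)C(\mu-H)^{-1}$, so that Equation~\eqref{eq:WH} becomes $E=e^{zL}=XY$. Let $\bF$ be an algebraic closure of $\bK(\bx)$. The entries of $X^{\pm1}$ lie in $\bF[[\mu^{-1}]][[z]]$, and those of $Y^{\pm1}$ lie in $\bF[\mu][[z]]$. For any $\alpha\in\bF$, we can thus expand
$$X=\sum_{j\ge0}X_{\infty,j}\,\mu^{-j},\qquad Y=\sum_{j\ge0}Y_{\alpha,j}\,(\mu-\alpha)^j,$$
where the coefficients are matrices over $\bF[[z]]$, with $X_{\infty,0}=1$ and $Y_{\alpha,0}$ invertible. Let $\delta$ be one of the derivations $\partial_z$, $\partial_\mu$, or $\partial_x$ with $x\in\bx$, the last of which extends uniquely to $\bF$.

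{\em Step 1.} There are matrices $S_\delta$ over $\bF(\mu)$ and $T_\delta$ over $\bF(\mu)[z]$ such that $\delta E=ES_\delta+T_\delta E$.

For $\delta=\partial_z$, take $S_\delta=0$ and $T_\delta=L$. For the other derivations, note that $L$ has distinct eigenvalues, as one sees by specializing to $H=0$ and a suitable diagonal $C$. So the space of matrices over $\bF(\mu)$ is the direct sum of the image and the kernel of $[L,\,\cdot\,]$. Write $\delta L=[L,S_\delta]+Z$ with $[L,Z]=0$. Then $\delta(L^j)=[L^j,S_\delta]+jZL^{j-1}$, and so $\delta E=[E,S_\delta]+zZE$. Take $T_\delta=zZ-S_\delta$.

{\em Step 2.} Substituting $E=XY$ into Step 1, we find that
\begin{equation}\label{eq:Omega}
\Omega_\delta:=(\delta Y-YS_\delta)Y^{-1}=X^{-1}(T_\delta X-\delta X).
\end{equation}
Let $\Delta\in\bF[\mu]$ be a common denominator of the entries of all the $S_\delta$, chosen with $\Delta(0)=0$. By the first expression, $\Delta\Omega_\delta$ has no negative powers of $\mu$. By the second, its degree in $\mu$ is bounded independently of the power of $z$. So the entries of $\Delta\Omega_\delta$ are polynomials in $\mu$ over $\bF[[z]]$.

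Let $\bL\subseteq\bF((z))$ be the field generated over $\bF(z)$ by the entries of all the $X_{\infty,j}$, and of all the $Y_{\alpha,j}$ with $\Delta(\alpha)=0$. The rational function $\Omega_\delta$ has finite poles only at the roots $\alpha$ of $\Delta$. By Equation~\eqref{eq:Omega}, its principal part at $\alpha$ is that of $-YS_\delta Y^{-1}$. Since $\delta X$ contains only negative powers of $\mu$, its polynomial part is that of $X^{-1}T_\delta X$. All of these have coefficients in $\bL$, so $\Omega_\delta$ is a matrix over $\bL(\mu)$.

{\em Step 3.} Rewrite Equation~\eqref{eq:Omega} as
\begin{equation}\label{eq:linear}
\delta X=T_\delta X-X\Omega_\delta,\qquad \delta Y=\Omega_\delta Y+YS_\delta.
\end{equation}
First let $\delta\ne\partial_\mu$. The expansions of the right-hand sides, at $\infty$ and at a root $\alpha$ of $\Delta$ respectively, have coefficients in $\bL$. The coefficients of the left-hand sides are $\delta(X_{\infty,j})$ and $\delta(Y_{\alpha,j})-(j+1)(\delta\alpha)Y_{\alpha,j+1}$. Hence $\bL$ is closed under $\partial_z$ and all the $\partial_x$.

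Now let $\delta=\partial_\mu$, and let $\bL_0\subseteq\bL$ be generated over $\bF(z)$ by the finitely many coefficients of $\Delta\Omega_\delta$. By Equation~\eqref{eq:linear}, each entry $y=\sum_jy_j\tau^j$ of $X$ or $Y$, where $\tau=\mu^{-1}$ or $\tau=\mu-\alpha$, satisfies a nonzero linear differential equation over $\bL_0(\tau)$. Write it as $\sum_{i=0}^m\tau^iq_i(\tau\partial_\tau)y=0$, where the $q_i$ are polynomials over $\bL_0$ and $q_0\ne0$. Then
$$q_0(j)\,y_j=-\sum_{i=1}^mq_i(j-i)\,y_{j-i}.$$
As $q_0(j)\ne0$ for large $j$, finitely many of the $y_j$ generate all the others over $\bL_0$. So $\bL$ is finitely generated over $\bF$, and it has finite transcendence degree over $\bK$. It contains the entries of $V(C,H)=C^{-1}(Y_{0,0}-1)$, and hence all their partial derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DA}]
Let $\ev:\bK[\bx][[z]]\to\bK[[z]]$ be the substitution $C\mapsto\ld-\la$, $H\mapsto\la+\la W\ld$. Write $V=V(C,H)$. Let $\bM$ be the field generated over $\bK$ by the images under $\ev$ of the entries of $V$ and of all their partial derivatives. A homomorphism preserves algebraic relations, so $\bM$ has finite transcendence degree by Lemma~\ref{lem:DA}.

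By Theorem~\ref{thm:main}, the matrix $W=(1-\ev(V)\la)^{-1}\ev(V)$ has entries in $\bM$. Differentiating Equation~\eqref{eq:main} gives
$$W'-\ev(V)\,\la W'-\sum_{i,j}(\la W'\ld)_{ij}\,\ev\Big(\frac{\partial V}{\partial H_{ij}}\Big)(1+\la W)=\ev\Big(\frac{\partial V}{\partial z}\Big)(1+\la W).$$
This is a linear system over $\bM$ for the entries of $W'$. Its matrix is the identity at $z=0$, because $z$ divides $V$. So the entries of $W'$ lie in $\bM$, and the chain rule shows that $\bM$ is closed under differentiation. This proves the first statement.

For the second, take $u=0$, $\gamma_k=1$ and $\gamma_j=0$ for $j\neq k$. Let $\la$ and $\ld$ be the transition matrices of a deterministic automaton for $\mathcal L$. The EGF is the sum of the entries of $W$ from the initial state to the accepting states.
\end{proof}

\section{Generalization to signatures}\label{sec:plat}

We now let $\lp$ be independent of $\la$ and $\ld$. The symmetry in Theorem~\ref{thm:mult} is then lost: the signatures on $\QQ_{(2,1)}$ are $\lp\la,\la\ld,\ld\lp$, while those on $\QQ_{(1,2)}$ are $\la\lp,\ld\la,\lp\ld$. So no formula of the form~\eqref{eq:coeff} can hold, although Lemma~\ref{lem:step} is still valid for every multiset. In this section we fix $k\ge1$ and let
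$$W=\sum_{n\ge1}\sum_{\pi\in\QQ^k_n}\sig(\pi)\frac{z^n}{n!}\in\bQ\langle\la,\ld,\lp\rangle[[z]].$$

\subsection{A boundary value problem}

Define the following power series in $x$ and $z$:
\begin{align*}
g(x)&=1+\sum_{n\ge1}\sum_{i=0}^n\frac{x^i(z-x)^{n-i}}{i!\,(n-i)!}\sum_{\pi\in\QQ^k_n}\sig(\theta_i\pi),\\
h(x)&=\la+\sum_{n\ge1}\sum_{i=0}^n\frac{x^i(z-x)^{n-i}}{i!\,(n-i)!}\sum_{\pi\in\QQ^k_n}\sig(\theta_i\pi\theta_i).
\end{align*}
For series in $x$ and $z$, a prime denotes $\partial/\partial x$.

\begin{theorem}\label{thm:ode}
With $c=\ld-\la$ and $P=(h+\lp-\la)^{k-1}$, we have
\begin{equation}\label{eq:bvp}
h'=cPh-hPc,\qquad h(0)=\la+\la W\ld,\qquad h(z)=\la+\ld W\la,
\end{equation}
and these conditions determine $W$. Moreover, $g'=cPg$ and $g(0)=1+\la W$.
\end{theorem}

\begin{proof}
The boundary values are immediate. In Section~\ref{sec:proof}, take $\bk=(k,\dots,k)$. The substitution $x\mapsto\eps_1+\dots+\eps_i$, $z\mapsto\eps_1+\dots+\eps_n$ sends $h$ to $h_i$, because $(\eps_1+\dots+\eps_i)^j/j!$ is the $j$th elementary symmetric polynomial in $\eps_1,\dots,\eps_i$. By Taylor's formula, $h_i-h_{i-1}=\eps_i\,h'(\eps_1+\dots+\eps_{i-1})$. Now take the coefficient of $\eps_1\cdots\eps_n$ in Lemma~\ref{lem:step}. It shows that $h'$ and $cPh-hPc$, viewed as series in $x$ and $z-x$, have the same coefficient of $x^{i-1}(z-x)^{n-i}$. Since $i$ and $n$ are arbitrary, the two series are equal. The proof for $g$ is the same.

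If $W$ is known modulo $z^n$, then the differential equation determines $h(z)-h(0)=\ld W\la-\la W\ld$ modulo $z^{n+1}$. Its terms that begin with $\ld$ give $W$ modulo $z^{n+1}$.
\end{proof}

\subsection{Peaks, valleys and related statistics}

Let $w=(w_{st})$ be a $3\times3$ matrix of variables, with rows and columns indexed by $\la,\ld,\lp$ in this order. If $\sig(0\pi0)=s_0s_1\cdots s_K$, let $w(\pi)=\prod_{j=1}^Kw_{s_{j-1}s_j}$. Thus $w_{\la\ld}$ marks peaks, $w_{\ld\la}$ marks valleys, $w_{\ld\ld}$ marks double descents, $w_{\la\lp}$ marks ascents followed by a plateau, and so on. For ordinary permutations, this distribution was found by Carlitz and Scoville~\cite{CS}. Define the polynomial
$$\cH(y,\rho)=\frac1k\tr\left((Mw)^k\right),\qquad\text{where } M=\begin{pmatrix}\rho y&y&0\\ \rho+\rho^2y&\rho y&0\\0&0&1\end{pmatrix},$$
and denote its partial derivatives by $\cH_y$ and $\cH_\rho$. Since $\cH_\rho(0,0)=w(1^k)\ne0$, there is a unique series $\varrho(y,s)$ over $\bQ(w)$ with no constant term such that $\cH(y,\varrho(y,s))=\cH(s,0)$.

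\begin{theorem}\label{thm:nine}
The EGF $F(z)=\sum_{n\ge1}\sum_{\pi\in\QQ^k_n}w(\pi)z^n/n!$ is the compositional inverse of
$$s\mapsto\int_0^s\frac{dy}{\cH_\rho(y,\varrho(y,s))}.$$
\end{theorem}

\begin{proof}
Let $e_{st}$ denote the matrix units. In Theorem~\ref{thm:ode}, replace each letter $s\in\{\la,\ld,\lp\}$ by $e_{ss}w$. A word $s_0\cdots s_m$ becomes $w_{s_0s_1}\cdots w_{s_{m-1}s_m}\,e_{s_0s_m}w$. Writing $h=Nw$ and $J=e_{\ld\ld}-e_{\la\la}$, Equation~\eqref{eq:bvp} gives
$$N'=J\Pi N-N\Pi J,\qquad N(0)=e_{\la\la}+Fe_{\la\ld},\qquad N_{\la\ld}(z)=0,$$
where $\Pi=w\big((N-e_{\la\la}+e_{\lp\lp})w\big)^{k-1}$.

Let $y(x),\rho(x)$ solve $y'=-\cH_\rho$ and $\rho'=\cH_y$ with $y(0)=F$ and $\rho(0)=0$. We claim that $N=\xi\nu$, where $\xi=(1,\rho,0)^{T}$ and $\nu=(1+\rho y,\,y,\,0)$. This holds at $x=0$, so it is enough to check that $\xi\nu$ solves the differential equation. We have $\xi\nu-e_{\la\la}+e_{\lp\lp}=M$, so the corresponding $\Pi$ is $w(Mw)^{k-1}$. As $d\cH=\tr(\Pi\,dM)$,
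$$\cH_y=\Pi_{\ld\la}+\rho(\Pi_{\la\la}+\Pi_{\ld\ld})+\rho^2\Pi_{\la\ld},\qquad \cH_\rho=y(\Pi_{\la\la}+\Pi_{\ld\ld})+(1+2\rho y)\Pi_{\la\ld}.$$
It follows that $(\rho y)'=y\Pi_{\ld\la}-\rho(1+\rho y)\Pi_{\la\ld}$. With $\kappa=\Pi_{\la\la}+\rho\Pi_{\la\ld}$, these formulas say that $\xi'=(J\Pi+\kappa)\xi$ and $\nu'=-\nu(\Pi J+\kappa)$, which proves the claim.

In particular, $y(z)=0$. Since $\cH(y(x),\rho(x))$ does not depend on $x$, we have $\rho(x)=\varrho(y(x),F)$. Integrating $-y'/\cH_\rho(y,\varrho(y,F))=1$ from $x=0$ to $x=z$ shows that the integral in the statement equals $z$ at $s=F$.
\end{proof}

\subsection{A generating function that is not D-algebraic}

One might hope that Theorem~\ref{thm:DA} holds for signatures as well. It does not, even for $k=2$.

\begin{theorem}\label{thm:notDA}
Let $b_n$ be the number of $\pi\in\QQ_n$ whose signature lies in the regular language $\lp(\ld\lp)^*\{\la\lp,\ld\}^*$. Then $B(z)=\sum_{n\ge1}b_nz^n/n!$ is not D-algebraic.
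\end{theorem}

The first values are $b_1=1$, $b_2=2$ and $b_3=6$. We begin by expressing $B$ as an incomplete beta integral whose exponent varies. Let
$$R(v)=\frac{1+v}{1-v},\qquad s=\frac{2\zeta}{\zeta^2+3},\qquad v_1=\frac{\zeta^2-2\zeta-3}{\zeta^2+3}.$$

\begin{lemma}\label{lem:beta}
There is a series $\zeta=\sqrt3+z+O(z^2)$ such that
$$z=s\log\frac{R(v_1)}{R(-s)}\qquad\text{and}\qquad B=\frac{R(-s)^{-s}}{s}\int_{-s}^{v_1}R(v)^s\,dv.$$
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:ode}, take $k=2$ and substitute the $2\times2$ matrix units $\la=e_{12}$, $\ld=e_{11}$, $\lp=e_{21}$. The $(1,1)$ entry of a word is $1$ if the word lies in $\{\la\lp,\ld\}^*$, and $0$ otherwise. The second rows of $h$ and $g-1$ vanish. Let $(y,m)$ be the first row of $h$, let $\gamma=g_{11}$, and let $F=W_{21}=z+O(z^2)$. Then $c=\left(\begin{smallmatrix}1&-1\\0&0\end{smallmatrix}\right)$ and $P=\left(\begin{smallmatrix}y&m-1\\1&0\end{smallmatrix}\right)$, so the theorem gives
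$$y'=-(y+m),\qquad m'=y(y+m),\qquad\gamma'=(y-1)\gamma,$$
with $y(0)=F$, $m(0)=1$, $\gamma(0)=1+F$ and $y(z)=0$. Thus $m=1+(F^2-y^2)/2$. Also $\gamma=y+m$, since both sides solve the same linear equation and agree at $x=0$. With $s=(F^2+3)^{-1/2}$ and $v=s(y-1)$, we get
$$\gamma=-\frac{v'}{s}=\frac{1-v^2}{2s^2}.$$
So $s\log R(v)$ has derivative $-1$. As $v(z)=-s$, we conclude that
\begin{equation}\label{eq:time}
z-x=s\log\frac{R(v(x))}{R(-s)}.
\end{equation}
For $\zeta=F+\sqrt{F^2+3}$, we have $s=2\zeta/(\zeta^2+3)$ and $v(0)=v_1$. The first formula is the case $x=0$ of Equation~\eqref{eq:time}.

A permutation counted by $B$ has the form $x_1x_1\dots x_jx_j\tau$, where $j\ge1$, $x_1>\dots>x_j$, and $\tau$ is a possibly empty quasi-Stirling word on the other letters with $\sig(x_j\tau)\in\{\la\lp,\ld\}^*$. This form is unique, because no word in $\{\la\lp,\ld\}^*$ begins with $\ld\lp$. The number of such permutations with $i$ distinct letters below $x_j$ and $l$ above it is the coefficient of $x^i(z-x)^l/(i!\,l!)$ in $e^{z-x}\gamma(x)$. The integral of this monomial over $[0,z]$ is $z^{i+l+1}/(i+l+1)!$. Hence $B=\int_0^ze^{z-x}\gamma(x)\,dx$. Using Equation~\eqref{eq:time} and $\gamma\,dx=-dv/s$, we obtain the second formula.
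\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notDA}]
By Lemma~\ref{lem:beta}, we can regard $z$ and $B$ as holomorphic functions of $\zeta$ near $\sqrt3$. Suppose that $B$ is D-algebraic. Consider the field generated over $\bC$ by $B$, its derivatives in $z$, and the functions $\zeta$, $\log R(v_1)$, $\log R(-s)$ and $R(-s)^s$. It has finite transcendence degree and is closed under $d/d\zeta$. It contains $G(\zeta)=\int_{-s}^{v_1}R(v)^s\,dv$. Therefore
\begin{equation}\label{eq:ADE}
\Phi\Big(G,\frac{dG}{d\zeta},\dots,\frac{d^NG}{d\zeta^N}\Big)=0
\end{equation}
for some nonzero polynomial $\Phi$ over $\bC$. Every analytic continuation of $G$ satisfies the same equation. We will show that there are too many of them.

Write $G=\Psi(s,v_1)-\Psi(s,-s)$, where $\Psi(s,v)=\int_0^vR(v')^s\,dv'$ is holomorphic for $s\in\bC$ and $v$ in the universal cover of $\bC\setminus\{\pm1\}$. Let $\lambda=e^{2\pi\mathrm{i}s}$. A change of sheet multiplies $\Psi$ by an integer power of $\lambda$ and adds an entire function of $s$.

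In the strip $|\operatorname{Im}\zeta|<1$, the functions $s$ and $v_1$ are holomorphic. Moreover $s\ne\pm1$ there, since these values are taken only at $\zeta=\pm1\pm\mathrm{i}\sqrt2$. So $\Psi(s,-s)$ extends holomorphically to the strip. Since
$$1+v_1=\frac{2\zeta(\zeta-1)}{\zeta^2+3}\qquad\text{and}\qquad1-v_1=\frac{2(\zeta+3)}{\zeta^2+3},$$
the function $G$ can be continued along any path in the strip that avoids $-3$, $0$ and $1$. Continue it to the interval $(-3,0)$, on which $-1<v_1<1$. There $G=\lambda^mI+U$, where $m$ is an integer, $U$ is holomorphic in the strip, and $I=\int_0^{v_1}R(v)^s\,dv$ is the real integral.

For real $\zeta$ we have $|s|\le1/\sqrt3$. So the integrals $\beta_\pm=\int_0^{\pm1}R(v)^s\,dv$ converge and are holomorphic in $\zeta$ near the segment $[-3,0]$. Near $\zeta=0$, the difference $I-\beta_-$ is $(1+v_1)^s$ times a holomorphic function, and $1+v_1$ has a simple zero. Near $\zeta=-3$, the difference $I-\beta_+$ is $(1-v_1)^{-s}$ times a holomorphic function, and $1-v_1$ has a simple zero.

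Let $\ell_0$ and $\ell_1$ be the loops that start at $\zeta=-1$, follow the segment, and make a small positive turn around $0$ and $-3$, respectively. They fix $\lambda$, $U$ and $\beta_\pm$, and they act on $I$ by
$$\ell_0:\ I\mapsto\beta_-+\lambda(I-\beta_-),\qquad \ell_1:\ I\mapsto\beta_++\lambda^{-1}(I-\beta_+).$$
Following $\ell_0$ and then $\ell_1$ sends $I$ to $I+\phi$, where $\phi=(\lambda-1)(\beta_+-\beta_-)$. This function is not identically zero, because $\lambda$ is not constant and $\beta_+>\beta_-$ on the segment. Following $\ell_0^{\,j}$, then this loop, and then $\ell_0^{-j}$ sends $I$ to $I+\lambda^j\phi$. Hence
$$G+\sum_{j=0}^Nn_j\,\lambda^{m+j}\phi$$
satisfies Equation~\eqref{eq:ADE} for all integers $n_0,\dots,n_N$. This condition is polynomial in the $n_j$, so it holds for all complex $n_j$.

The functions $\lambda^{m+j}\phi$ for $0\le j\le N$ are linearly independent, so their Wronskian is nonzero at some point. At that point, the values of the above solutions and of their first $N$ derivatives range over all of $\bC^{N+1}$. Thus $\Phi=0$, a contradiction.
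\end{proof}

\section{Further directions}

Our proof that the order of the multiplicities does not matter is algebraic.

\begin{problem}
Find a bijection from $\QQ_\bk$ to $\QQ_\bl$ that preserves the descent set, when $\bl$ is obtained from $\bk$ by exchanging two adjacent parts.
\end{problem}

In the commutative case, Lagrange inversion turns the implicit equation into a closed formula for the coefficients~\cite{Eli}. Equations~\eqref{eq:split} and~\eqref{eq:main} determine every coefficient of $W$, but we have not obtained a formula of that kind.

\begin{problem}
Find a closed formula for $\sum_{\pi\in\QQ_n}t^{\des(\pi)}q^{\maj(\pi)}$.
\end{problem}

In view of Theorems~\ref{thm:DA} and~\ref{thm:notDA}, one can also ask for a description of the regular languages of signatures whose EGF is D-algebraic.

\end{document}
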